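\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Cf}{\mathcal{C}^\infty}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\HA}{\mathcal{HA}}
\newcommand{\pa}{\partial}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\lift}[2]{{#1}^{\langle #2\rangle}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
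\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The Structure of Lie Higher Algebroids of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Lie higher algebroid of order $k$, in the sense of J\'o\'zwikowski and Rotkiewicz, is a graded bundle with a vector bundle comorphism that generalizes the canonical flip $\T^k\T M\to\T\T^kM$. Rotkiewicz showed that for $k=2$ such a structure amounts to a two-term representation up to homotopy of a Lie algebroid $A$ with a morphism to the adjoint representation. We extend this theorem to every $k$, as an equivalence of categories. The data are $k-1$ such representations, linked by weighted $L_\infty$-brackets. The brackets vanish for $k\le3$, so a Lie higher algebroid of order three is the same as two of order two. In general, the existence, isomorphism classes and automorphisms of the extensions from order $k-1$ to order $k$ are given by three cohomology groups of one representation up to homotopy. For $k\geq 4$, the $k-1$ representations can be prescribed freely if and only if the Atiyah class of $A[1]$ vanishes. We also prove Rotkiewicz's conjecture that the canonical map from the prolongation $A^{[k]}$ is a morphism of higher algebroids, and we show that a Lie higher algebroid is integrable exactly when $A$ is.
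\end{abstract}

\paragraph*{MSC 2020:} 58A20, 58A50, 17B66, 17B70, 22A22
\paragraph*{Keywords:} higher algebroids, representations up to homotopy, graded bundles, weighted Lie algebroids, $L_\infty$-algebras, Atiyah class

\tableofcontents

\section{Introduction}

Higher algebroids (HAs, for short) were defined in \cite{JR18} as the geometric setting of higher-order variational calculus. The basic examples are the higher tangent bundle $\T^kM$ and the prolongation $A^{[k]}$ of a Lie algebroid $A$, which arises when a Lie groupoid symmetry is reduced \cite{JR15}. These are graded bundles \cite{GR12} rather than vector bundles, so their structure cannot be given by a bracket of sections. A HA of order $k$ is instead a graded bundle $E\to M$ with a vector bundle comorphism $\kappa$ from $\T^kA$ to $\T E$, where $A=E^1$ is the reduction of $E$ to order one.

Rotkiewicz \cite{Rot24} determined the algebraic content of this definition in order two. By \cite[Theorem~3.26]{Rot24}, Lie HAs of order two correspond to pairs $(V,\Phi)$, where $V$ is a representation up to homotopy (u.t.h.) of $A$ on a complex $A\to C$, and $\Phi:V\to\ad$ is a morphism to the adjoint representation which is the identity on $A$ and has no $1$-form component. We call these \emph{elementary pairs}. The same paper asks how HAs of order $k\geq3$ are related to representations u.t.h., and how HAs can be integrated. It also conjectures that a certain canonical map $\Theta^k:A^{[k]}\to E$ is a morphism of HAs, and proves this for $k=2$. We settle these three problems for Lie HAs of every order.

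\paragraph{Our results.}
The main result, Theorem~\ref{t:main}, is the following equivalence of categories. It holds for every Lie algebroid $A$ and every $k\geq2$.
\[
\boxed{\begin{array}{c}\text{Lie HAs}\\ \text{of order $k$}\\ \text{with $E^1=A$}\end{array}}
\quad\longleftrightarrow\quad
\boxed{\begin{array}{c}\text{Representations u.t.h.\ $V_j=(A\to C_j)$, $2\le j\le k$,}\\
\text{weighted $L_\infty$-brackets on $V=\bigoplus_j V_j$, and a morphism}\\
\text{$V\to\ad\otimes\, t^2\R[t]/(t^{k+1})$ of a special form}\end{array}}
\]
There is no representation of weight one on the right. Consequently no brackets occur for $k\le 3$. For $k=2$ we recover the theorem of Rotkiewicz, and a Lie HA of order three turns out to be just two unrelated elementary pairs (Corollary~\ref{c:three}).

\subparagraph{The map $\Theta^k$.}
Every Lie algebroid morphism $A'\to E^1$ extends uniquely to a HA morphism $A'^{[k]}\to E$, and the extension of the identity is $\Theta^k$ (Theorem~\ref{t:theta}). This proves \cite[Conjecture~3.5]{Rot24}.

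\subparagraph{Removing weight one.}
A Lie HA is determined by the structure induced on the submanifold $F\subset E$ where the coordinates of weight one vanish, and every structure of that kind comes from a Lie HA (Theorem~\ref{t:red}). This is the main step in the proof of Theorem~\ref{t:main}, and it gives a version of that theorem which needs no connection.

\subparagraph{Classification by cohomology.}
Fix a Lie HA of order $k-1$ and an elementary pair. We construct a representation u.t.h.\ $K$ and a class in $H^2(K)$ which vanishes exactly when these data extend to order $k$. The extensions are then classified by $H^1(K)$, and their automorphisms by $H^0(K)$ (Theorem~\ref{t:ext}). For $k\geq4$, all sequences of $k-1$ elementary pairs occur if and only if the Atiyah class of the dg manifold $A[1]$ is zero (Theorem~\ref{t:atiyah}).

\subparagraph{Integration.}
We propose a definition of higher groupoids, and show that a Lie HA integrates to one if and only if $A$ is integrable (Theorem~\ref{t:int}).

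\paragraph{Organization of the paper.}
Section~\ref{s:pre} fixes notation and translates the axioms of a Lie HA into the language of differential graded algebras. Section~\ref{s:str} starts with a unique lifting property, on which the results about $\Theta^k$ and about weight one both rest. The classification and the integration follow. The Appendix contains the construction of the brackets on the adjoint representation.

\paragraph{Historical remarks.}
The description of Lie HAs by lifts of sections comes from \cite{JR18,Rot24}, and the lowest structure maps were defined in all orders in \cite[Remark~3.9]{Rot24}. Representations u.t.h.\ were introduced in \cite{AC12}. They were related to VB-algebroids in \cite{GM10}, and to Va\u{\i}ntrob's modules \cite{Vai97} in \cite{Meh14}. Weighted Lie algebroids are due to Bruce, Grabowska and Grabowski \cite{BGG15,BGG16}, and their homogeneous forms were recognized as representations u.t.h.\ in \cite{BGV18}. The brackets on the adjoint representation are not new. They go back to Kapranov \cite{Kap99}, and for dg manifolds to Mehta, Sti\'enon and Xu \cite{MSX15}; their relation to formal exponential maps is developed in \cite{SSX22}. Splitting off a contractible factor and adding generators one layer at a time are techniques of rational homotopy theory \cite{Sul77}. There they give uniqueness up to homotopy, whereas for HAs the uniqueness is strict. The integration result is an application of \cite{CDW13}.

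\section{Preliminaries}\label{s:pre}

\subsection{Graded bundles and higher algebroids}

Let $E\to M$ be a graded bundle of order $k$, with homogeneity structure $h_t$ and weight vector field $\Delta$. We write $E^j$ for its reduction to order $j$ and $C_j$ for the core of $E^j$. Sections of $C_j$ are the vector fields of weight $-j$ on $E^j$. The algebra $\cO(E)$ spanned by homogeneous functions is non-canonically isomorphic to $\Gamma\Sym(C_1^*\oplus\dots\oplus C_k^*)$ \cite{BGG16}. Morphisms of graded bundles correspond to weight-preserving homomorphisms of these algebras.

Let $A\to M$ be a Lie algebroid with anchor $\sharp$. We denote the $k$-velocity of a curve $\gamma$ by $[\gamma]_k$. For $f\in\Cf(M)$, let $f_j([\gamma]_k)$ be the coefficient of $t^j$ in the Taylor series of $f(\gamma(t))$. For $s\in\Gamma(A)$, let $t^js$ be the section $[\gamma]_k\mapsto[t^js(\gamma(t))]_k$ of $\T^kA\to\T^kM$. This bundle is a Lie algebroid in which $[t^is,t^js']=t^{i+j}[s,s']$ and the anchor of $t^js$ sends $f_l$ to $((\sharp s)f)_{l-j}$. Terms with an index outside the range $0,\dots,k$ are zero.

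\begin{df}\label{d:action}
A \emph{weighted action} of $\T^kA$ on $E$ consists of a morphism of graded bundles $\sharp^k:E\to\T^kM$ over $\id_M$ and a vector bundle map $\kappa:(\sharp^k)^*\T^kA\to\T E$ over $\id_E$, such that the \emph{algebroid lifts} $\lift{s}{-j}=\kappa(t^js)$ have weight $-j$ and satisfy
\begin{align}
\lift{s}{-j}\big((\sharp^k)^*f_l\big)&=(\sharp^k)^*\big((\sharp s)f\big)_{l-j},\label{e:A1}\\
[\lift{s_1}{-i},\lift{s_2}{-j}]&=\lift{[s_1,s_2]}{-i-j}.\label{e:A2}
\end{align}
A \emph{morphism} of weighted actions is a Lie algebroid morphism $\psi_A:A'\to A$ together with a morphism of graded bundles $\psi:E'\to E$, such that $\T^k\psi_A\times\T\psi$ maps $\kappa'$-related pairs to $\kappa$-related pairs.
\end{df}

Projecting $\lift{s}{-j}$ to $E^j$ defines vector bundle morphisms $\pa_j:A\to C_j$. By \cite[Definition~2.7 and Theorem~2.11]{Rot24}, a \emph{Lie HA} is a weighted action with $E^1=A$ whose reduction to order one is the comorphism of the Lie algebroid $A$. The last condition says that $\sharp^1=\sharp$ and that $\lift{s}{-1}$, $\lift{s}{0}$ project to the vertical and the complete lift of $s$.

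This condition is equivalent to $\pa_1=\id_A$. Indeed, if $\pa_1=\id_A$, then \eqref{e:A1} with $j=l=1$ gives $\sharp^1=\sharp$. A linear vector field on $A$ is determined by its projection to $M$ and its brackets with vertical lifts, so \eqref{e:A1} and \eqref{e:A2} force $\lift{s}{0}$ to project to the complete lift. We may thus regard \emph{Lie HAs as the weighted actions for which $\pa_1$ is an isomorphism}. A morphism of actions satisfies $\psi^1\pa_1'=\pa_1\psi_A$, so for Lie HAs $\psi_A=\psi^1$, and we obtain the morphisms of HAs of \cite{JR18}.

We write $\HA_k(A)$ for the category of Lie HAs of order $k$ with $E^1=A$, and morphisms with $\psi^1=\id_A$.

\subsection{Representations up to homotopy}\label{ss:rep}

Let $\Omega=\Gamma(\bigwedge A^*)$, with the Lie algebroid differential $d$. We use local coordinates $(x^a)$ on $M$, a local frame $(e_i)$ of $A$, and the dual frame $(\xi^i)$.

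An \emph{$A$-module} is a dg $\Omega$-module $P$ isomorphic, as a graded module, to $\Omega\otimes_{\Cf(M)}\Gamma(G)$ for a graded vector bundle $G$ of finite rank. We call $G$ the bundle of \emph{generators}; it is determined by $\Gamma(G)=P/\Omega^{>0}P$. Once the isomorphism is chosen, $P$ is a representation u.t.h.\ on $G$. Every $A$-module is projective as a graded $\Omega$-module.

For dg $\Omega$-modules $P$ and $N$, let $\Hom^n(P,N)$ be the space of graded $\Omega$-linear maps of degree $n$, with differential $[d,e]=de-(-1)^ned$. A \emph{chain map} is a closed element of degree zero. We call $N$ \emph{contractible} if $[d,h]=\id$ for some $h\in\Hom^{-1}(N,N)$. In that case
\begin{equation}\label{e:h}
[d,he]=e\qquad\text{for every closed }e\in\Hom^n(P,N).
\end{equation}

The \emph{coadjoint module} $\cL$ is the module of $1$-forms on $A[1]$. It comes with a derivation $\delta:\Omega\to\cL$ of degree zero which commutes with $d$, and it has a local basis $\delta x^a,\delta\xi^i$. Every derivation from $\Omega$ to an $A$-module factors uniquely through $\delta$. The generators of $\cL$ are $\T^*M$ in degree $0$ and $A^*$ in degree $1$. A linear connection $\nabla$ on $A$ embeds $\Gamma(A^*)$ in $\cL$ and identifies the dual of $\cL$ with the adjoint representation $\ad=\ad_\nabla$ \cite{AC12,GM10,Meh14}. We grade $\ad$ so that $A$ has degree $-1$ and $\T M$ has degree $0$.

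\begin{df}
A chain map $\varphi:\cL\to P$ of $A$-modules is \emph{special} if the generators of $P$ lie in degrees $0$ and $1$, and $\varphi$ induces an isomorphism on the generators of degree $1$.
\end{df}

If $\varphi$ is special, write $P^0=\Gamma(C^*)$. Then $P^0$ and $\varphi(\Gamma(A^*))$ freely generate $P$. So the dual of $P$ is a representation u.t.h.\ on a complex $\pa:A\to C$, and the transpose of $\varphi$ is a morphism to $\ad$ of the form $\id_A\oplus\sharp^C$, with no $1$-form component. Conversely, the transpose of such a morphism is special. Hence \emph{special maps are the same as elementary pairs}.

\begin{lem}\label{l:special}
Let $\varphi:\cL\to P$ be special.
\begin{enumerate}[(a)]
\item If $N$ is concentrated in degrees $\geq0$, then $e\mapsto e\varphi$ is a bijection $\Hom^{-1}(P,N)\to\Hom^{-1}(\cL,N)$. Both $\Hom$-complexes vanish in degrees below $-1$.
\item If $\pa:A\to C$ is an isomorphism, then $P$ is contractible.
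\end{enumerate}
\end{lem}

\begin{proof}
(a) A map of degree $-1$ kills $P^0$. It is therefore the same as a $\Cf(M)$-linear map from the generators of degree $1$ to $N^0$. The same holds for $\cL$. A map of lower degree kills all generators.

(b) For $z\in P^0$, the class of $dz$ in $\Gamma(A^*)$ is $\pa^*z$. So a local frame $(z^\mu)$ of $C^*$ gives a local basis $z^\mu,dz^\mu$ of $P$. The formulas $h(z)=0$ and $h(dz)=z$, for $z\in P^0$, define a contraction.
\end{proof}

\subsection{Weighted algebras}

Our dg algebras carry two non-negative gradings, a degree $B^n$ and a weight $B_w$. They are commutative with the signs given by the degree, and $d$ has degree one and weight zero. Morphisms preserve both gradings and commute with $d$.

A \emph{weighted algebra of order $k$} is such a dg algebra $B$ with $B_0=\Omega$ which, as a bigraded algebra, is isomorphic to $\Omega\otimes\Gamma\Sym(G)$. Here $G$ is a vector bundle of finite rank with degrees $0,1$ and weights $1,\dots,k$. These are the algebras of polynomial forms on weighted Lie algebroids, cf.\ \cite{BGV18}. Let $B\ang{j}$ be the dg subalgebra generated by the elements of weight at most $j$, and put
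\[
P_j(B)=B_j/B\ang{j-1}_j.
\]
This is an $A$-module. We shall use three immediate consequences of freeness.
\begin{enumerate}
\item[(W1)] Any $\Omega$-linear sections of the maps $B_j\to P_j(B)$ identify $B$, as a bigraded algebra, with $\Sym_\Omega(\bigoplus_jP_j(B))$. In particular, a morphism over $\Omega$ which is bijective on all $P_j$ is an isomorphism.
\item[(W2)] Let $T$ be a dg $\Omega$-algebra. A morphism $B\ang{j-1}\to T$ and a chain map $B_j\to T_j$ which agree on $B\ang{j-1}_j$ extend to a unique morphism $B\ang{j}\to T$.
\item[(W3)] A weighted algebra of order $k$ with $B\ang{k-1}=B'$ and $P_k(B)=P$ is isomorphic to $B'\otimes_\Omega\Sym_\Omega P$, with differential $d_P+b$ on $P$, for some closed $b\in\Hom^1(P,B'_k)$. Every closed $b$ defines such an algebra.
\end{enumerate}

The main example is the algebra $J$ of polynomial forms on the Lie algebroid $\T^kA$. Locally it is freely generated over $\Omega$ by $x^a_j$ and $\xi^i_j$, $1\leq j\leq k$, where $(\xi^i_j)_{j\geq0}$ is the frame dual to $(t^je_i)$. Substituting $\sum_jx^a_jt^j$ for $x^a$ and $\sum_j\xi^i_jt^j$ for $\xi^i$ gives a globally defined homomorphism
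\[
\Omega\to J[t]/(t^{k+1}),\qquad \omega\mapsto\sum_{j=0}^k\omega_jt^j .
\]
The formulas for the bracket and the anchor of $\T^kA$ say that $d(\omega_j)=(d\omega)_j$. Modulo $J\ang{j-1}$, the map $\omega\mapsto\omega_j$ is a derivation. It identifies $P_j(J)$ with $\cL$ for $1\le j\le k$.

\subsection{Reformulation of the definition of a HA in terms of weighted algebras}

A morphism $\rho:J\to B$ of weighted algebras of order $k$ over $\Omega$ induces chain maps $\varphi_j:\cL\to P_j(B)$. We call $\rho$ \emph{special} if $\varphi_1,\dots,\varphi_k$ are special.

\begin{prop}\label{p:dict}
Weighted actions of $\T^kA$ correspond to special morphisms $\rho:J\to B$. Here $B^0=\cO(E)$, and the complex underlying $\varphi_j$ is $\pa_j:A\to C_j$. Morphisms of actions $E'\to E$ over $\psi_A:A'\to A$ correspond to morphisms $u:B\to B'$ with $u\rho=\rho'\circ(\T^k\psi_A)^*$.
\end{prop}

\begin{proof}
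Given an action, put $B=\cO(E)\otimes_{J^0}J$, where $J^0=\cO(\T^kM)$, and let $\rho$ be the natural map. Locally $B$ is freely generated over $\Omega$ by the fibre coordinates of $E$ and the $\xi^i_j$ with $j\geq1$. Define a derivation $d$ by $d\rho=\rho d$ and
\begin{equation}\label{e:dz}
dz=\sum_{j=0}^k\sum_i\xi^i_j\,\lift{e_i}{-j}(z),\qquad z\in\cO(E).
\end{equation}
Equation \eqref{e:A1} says that the two prescriptions agree on $J^0$. The derivation $d^2$ vanishes on $\rho(J)$. The value of the $2$-form $d^2z$ on $t^is_1$ and $t^js_2$ is the difference of the two sides of \eqref{e:A2} applied to $z$. Thus $d^2=0$ is equivalent to \eqref{e:A2}. The description of the generators shows that $\rho$ is special, and \eqref{e:dz} gives the claim about $\pa_j$.

Conversely, let $\rho$ be special. Then $B^0=\cO(E)$ for a graded bundle $E$, and $\rho|_{J^0}$ defines $\sharp^k$. By (W1), the fibre coordinates of $E$ and the $\rho(\xi^i_j)$ freely generate $B$ locally, so $B=\cO(E)\otimes_{J^0}J$. The derivation $d:B^0\to B^1$ defines $\kappa$ through \eqref{e:dz}. The computation above then gives \eqref{e:A1} and \eqref{e:A2}.

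Finally, a homomorphism $u$ of bigraded algebras with $u\rho=\rho'\circ(\T^k\psi_A)^*$ is determined by its degree zero part $\psi^*$, which is subject only to compatibility with the maps $\sharp^k$. By \eqref{e:dz}, $u$ commutes with $d$ exactly when $(\psi_A,\psi)$ is a morphism of actions.
\end{proof}

In particular, a Lie HA of order $k$ has elementary pairs $\varphi_2,\dots,\varphi_k$ attached to it, and its module $P_1$ is contractible by Lemma~\ref{l:special}(b).

\section{Structure of Lie higher algebroids}\label{s:str}

\subsection{A unique lifting property}

\begin{lem}\label{l:contr}
Let $B$ be a weighted algebra such that $P_1(B),\dots,P_m(B)$ are contractible. Then the dg ideal $I$ generated by $B_1,\dots,B_m$ is a contractible $\Omega$-module.
\end{lem}

\begin{proof}
Identify $B$ with $\Sym_\Omega(\bigoplus P_j)$ by (W1). Then $I$ is generated by $P_1,\dots,P_m$. Write $d=d'+d''$, where $d'$ is induced by the differentials of the $P_j$ and $d''$ raises the polynomial degree. Let $\iota$ be the $\Omega$-linear derivation of degree $-1$ which is a contraction on $P_j$ for $j\le m$ and is zero on the other $P_j$.

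The operator $\nu=[d,\iota]$ is $\Omega$-linear, commutes with $d$ and preserves $I$. Its part $[d',\iota]$ multiplies a monomial by the number of its factors from $P_1,\dots,P_m$, so this part is invertible on $I$. The remaining part $[d'',\iota]$ raises the polynomial degree, which is bounded in each weight. Hence $\nu$ is invertible on $I$, and $h=\nu^{-1}\iota$ satisfies $[d,h]=\id_I$.
\end{proof}

\begin{prop}\label{p:lift}
Let $T$ be a dg $\Omega$-algebra, let $I\subset T$ be a bigraded dg ideal with a weight-preserving contraction $h$, and let $p:T\to T/I$ be the projection. Let $B$ be a weighted algebra and $v:B\to T/I$ a morphism over $\Omega$.
\begin{enumerate}[(a)]
\item Every morphism $B\ang{m}\to T$ over $\Omega$ which lifts $v$ extends to a morphism $B\to T$ which lifts $v$.
\item If $\rho:J\to B$ is special and $r:J\to T$ is a morphism over $\Omega$ with $pr=v\rho$, then there is exactly one morphism $u:B\to T$ with $pu=v$ and $u\rho=r$.
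\end{enumerate}
\end{prop}

\begin{proof}
We argue by induction on the weight $w$. By (W2), if $u$ is known on $B\ang{w-1}$, it suffices to construct it as a chain map on $B_w$. Write $P=P_w(B)$, and let $\pi:B_w\to P$ be the projection.

(a) Since $P$ is projective, there is an $\Omega$-linear map $u_0:B_w\to T_w$ which lifts $v$ and agrees with $u$ on $B\ang{w-1}_w$. The map $e=[d,u_0]$ is closed, takes values in $I$, and vanishes on $B\ang{w-1}_w$. By \eqref{e:h}, $u_1=u_0-he$ is a chain map. It still lifts $v$ and agrees with $u$ on $B\ang{w-1}_w$.

(b) Assume that $u\rho=r$ on $J\ang{w-1}$, and take $u_1$ as in (a). The chain map $r-u_1\rho$ on $J_w$ takes values in $I$ and vanishes on $J\ang{w-1}_w$. It therefore descends to a chain map $\eta:\cL\to I_w$. By Lemma~\ref{l:special}(a), $h\eta=g\varphi_w$ for some $g\in\Hom^{-1}(P,I_w)$. Then
\[
[d,g]\varphi_w=[d,h\eta]=\eta ,
\]
so the chain map $u=u_1+[d,g]\pi$ satisfies $u\rho=r$ on $J_w$. This proves existence.

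Two solutions which agree on $B\ang{w-1}$ differ on $B_w$ by $e\pi$, where $e:P\to I_w$ is a chain map with $e\varphi_w=0$. Then $he$ has degree $-1$ and $he\varphi_w=0$. Lemma~\ref{l:special}(a) gives $he=0$, and so $e=[d,he]=0$.
\end{proof}

\subsection{The morphism \texorpdfstring{$\Theta^k:A^{[k]}\to E$}{Theta}}

A curve $a(t)$ in $A$ over a curve $\gamma(t)$ in $M$ is \emph{admissible} if $\sharp a=\dot\gamma$. The prolongation $A^{[k]}$ consists of the velocities $[a]_{k-1}$ of admissible curves, and it is a Lie HA \cite[Proposition~4.13]{JR18}. Its fibre coordinates are the Taylor coefficients $a^i_0,\dots,a^i_{k-1}$, where $a^i_j$ has weight $j+1$.

The comorphism $\kappa^{[k]}$ of $A^{[k]}$ is obtained by applying $\T^{k-1}$ to that of $A$. Explicitly, let $[e_i,e_j]=Q^l_{ij}e_l$ and let $b(t)$ be a curve in $A$ over $\gamma$. At the point $[a]_{k-1}$, the comorphism sends $[b]_k$ to the vector with base component $\sharp b(0)$ along which $a^l(t)$ varies by
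\begin{equation}\label{e:var}
\dot b^l(t)+Q^l_{ij}(\gamma(t))\,a^i(t)\,b^j(t)\pmod{t^k}.
\end{equation}

For a Lie HA $(E,\kappa)$, the relation $\Theta^k\subset A^{[k]}\times E$ of \cite[Definition~3.1]{Rot24} is the restriction of the linearisation of $\kappa$ along the embeddings induced by $[a]_{k-1}\mapsto[t\,a(t)]_k$ and $y\mapsto\Delta(y)$. In particular,
\begin{equation}\label{e:theta}
\kappa_y\big([t\,a(t)]_k\big)=\Delta(y)\quad\Longrightarrow\quad([a]_{k-1},y)\in\Theta^k .
\end{equation}
By \cite[Theorem~3.2]{Rot24}, $\Theta^k$ is the graph of a map.

\begin{thm}\label{t:theta}
Let $E$ be a Lie HA of order $k$ with $E^1=A$. Every Lie algebroid morphism $\psi_A:A'\to A$ is the reduction of exactly one HA morphism $A'^{[k]}\to E$. For $\psi_A=\id_A$ this morphism is $\Theta^k$. In particular, $\Theta^k$ is a morphism of HAs, and $A^{[k]}$ is an initial object of $\HA_k(A)$.
\end{thm}

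\begin{proof}
Let $\rho:J\to B$ and $\rho':J'\to T$ correspond to $E$ and $A'^{[k]}$. Taking $b=t^je_i$ in \eqref{e:var} shows that, for a prolongation, $\pa_je_i=j\,\pa/\pa a^i_{j-1}$. So all $\pa_j$ are isomorphisms. By Lemmas~\ref{l:special}(b) and~\ref{l:contr}, the ideal $I=\bigoplus_{w>0}T_w$ is contractible over $\Omega(A')$. It is then also contractible over $\Omega$, which acts through $\psi_A^*$.

There is only one morphism $v:B\to T/I=\Omega(A')$ over $\Omega$, since it must kill all positive weights. Apply Proposition~\ref{p:lift}(b) with $r=\rho'\circ(\T^k\psi_A)^*$. Together with Proposition~\ref{p:dict}, this gives the first assertion.

Let $\psi:A^{[k]}\to E$ be the morphism over $\id_A$, and let $U=[a]_{k-1}$. For $b=t\,a(t)$, the base component vanishes and \eqref{e:var} equals $\sum_j(j+1)a^l_jt^j$, by the skew-symmetry of $Q^l_{ij}$. Thus $\kappa^{[k]}_U([t\,a]_k)=\Delta(U)$. Since $\psi$ is a morphism of HAs,
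\[
\kappa_{\psi(U)}([t\,a]_k)=\T\psi(\Delta(U))=\Delta(\psi(U)).
\]
By \eqref{e:theta}, $\psi(U)=\Theta^k(U)$.
\end{proof}

\subsection{Lie higher algebroids in arbitrary order}

\subsubsection{Removing weight one}

For a weighted algebra $B$, let $\bar B$ be its quotient by the ideal generated by $B_1$. It is a weighted algebra with $\bar B_1=0$ and $P_j(\bar B)=P_j(B)$ for $j\geq2$. For instance, $\bar J$ is the algebra of polynomial forms on the Lie subalgebroid
\[
\T^k_\circ A=\{[b]_k\in\T^kA:\ \dot b(0)=0\in\T A\}.
\]

\begin{df}
A \emph{reduced HA of order $k$} consists of a Lie algebroid $A$, a weighted algebra $R$ of order $k$ with $R_1=0$, and a morphism $\bar\rho:\bar J\to R$ over $\Omega$ for which $\varphi_2,\dots,\varphi_k$ are special. Morphisms are defined as in Proposition~\ref{p:dict}.
\end{df}

By the proof of Proposition~\ref{p:dict}, a reduced HA is a weighted action of $\T^k_\circ A$ on a graded bundle $F$ with $F^1=0$. Equivalently, it is a weighted Lie algebroid over $F$ with a fibrewise bijective morphism to $\T^k_\circ A$ which is the identity on $A$. Since $\T^2_\circ A\simeq\T A$, for $k=2$ these are the VB-algebroid morphisms of \cite[Corollary~3.27]{Rot24}.

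A Lie HA $\rho:J\to B$ gives a reduced HA $\bar\rho:\bar J\to\bar B$. Geometrically, $F\subset E$ is the preimage of the zero section of $E^1$. The lifts $\lift{s}{-j}$ with $j\neq1$ are restricted to $F$, and the lifts $\lift{s}{-1}$ are discarded.

\begin{thm}\label{t:red}
For every $k\geq1$, the functor $E\mapsto F$ is an equivalence from the category of all Lie HAs of order $k$ to the category of reduced HAs of order $k$. It preserves the underlying Lie algebroids and their morphisms, preserves $\varphi_2,\dots,\varphi_k$, and commutes with reduction to lower orders.
\end{thm}

\begin{proof}
The last sentence is clear from the construction.

Let $\rho:J\to B$ and $\rho':J'\to B'$ be Lie HAs, and let $\bar u:\bar B\to\bar B'$ be a morphism of reduced HAs over $\psi_A$. The ideal $I\subset B'$ generated by $B'_1$ is contractible by Lemma~\ref{l:contr}. Apply Proposition~\ref{p:lift}(b) with $T=B'$, with $v$ the composite $B\to\bar B\to\bar B'$, and with $r=\rho'\circ(\T^k\psi_A)^*$. It shows that $\bar u$ is induced by exactly one morphism of HAs over $\psi_A$. So the functor is fully faithful.

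Now let $\bar\rho:\bar J\to R$ be a reduced HA. Let $\rho^1:J\ang{1}\to W$ be the special morphism of $A$ itself, viewed as a Lie HA of order one. Put $B=W\otimes_\Omega R$. Then $\bar B=R$, and the kernel of $B\to R$ is contractible by Lemma~\ref{l:contr}. On $J\ang1$, the map $\rho^1$ lifts the composite $J\to\bar J\to R$. By Proposition~\ref{p:lift}(a), it extends to a lift $\rho:J\to B$.

The map $\varphi_1$ of $\rho$ is that of $\rho^1$, and the maps $\varphi_j$ with $j\geq2$ are those of $\bar\rho$. Hence $\rho$ is special and $\pa_1=\id_A$. It is a Lie HA whose reduced HA is the given one.
\end{proof}

\subsubsection{Lie HAs and representations up to homotopy}

Let $V=V_2\oplus\dots\oplus V_k$ be a vector bundle over $M$, where $V_j$ has weight $j$ and lies in degrees $-1$ and $0$. A \emph{weighted $L_\infty$-structure} on $V$ is a differential which makes
\[
\CE(V)=\Omega\otimes\Gamma\Sym(V^*)
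\]
a weighted algebra. Its components, transposed, are weight-preserving operations $\lambda_n$ of degree one on $\Omega\otimes\Gamma(V)$ satisfying the $L_\infty[1]$-identities. The operation $\lambda_1$ makes each $V_j$ a representation u.t.h. For $n\geq2$, the bracket $\lambda_n$ is graded symmetric and $\Omega$-multilinear, and it vanishes if $2n>k$. A \emph{morphism} $\Phi:V\to V'$ is a morphism $\Phi^*:\CE(V')\to\CE(V)$ over $\Omega$.

A torsion-free connection on the graded manifold $A[1]$ can be written as a derivation $\cD$ of $\Sym_\Omega\cL$ of degree zero, with $\cD|_\Omega=\delta$ and $\cD(\cL)\subset\Sym^2_\Omega\cL$. Such derivations exist locally and can be glued by a partition of unity. The commutator $[d,\cD]$ vanishes on $\Omega$, so it restricts to a closed element of $\Hom^1(\cL,\Sym^2_\Omega\cL)$. Its class $\At(A)$ is, up to normalization, the \emph{Atiyah class} of $A[1]$ \cite{MSX15}. Connections form an affine space over $\Hom^0(\cL,\Sym^2_\Omega\cL)$. Hence $\At(A)=0$ if and only if some $\cD$ commutes with $d$.

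Put $\m=t^2\R[t]/(t^{k+1})$, where $t^j$ has weight $j$. Then $\CE(\ad\otimes\m)=\Sym_\Omega(\cL_{[2]}\oplus\dots\oplus\cL_{[k]})$, where $\cL_{[j]}$ is a copy of $\cL$ of weight $j$. We need the brackets of \cite{Kap99,MSX15} in the following form.

\begin{prop}\label{p:kap}
A connection $\cD$ determines a weighted $L_\infty$-structure on $\ad\otimes\m$ and an isomorphism of weighted algebras $\bar J\simeq\CE(\ad\otimes\m)$ which is the identity on each $P_j=\cL$. The brackets are the $\m$-multilinear extensions of brackets on $\ad$. The binary one is the transpose of $D_2=-\frac12[d,\cD]$. If $[d,\cD]=0$, then $\lambda_n=0$ for all $n\geq2$.
\end{prop}

The proof is given in the Appendix. We fix $\nabla$ and $\cD$.

\begin{df}\label{d:pair}
A \emph{special pair of order $k$} consists of
\begin{enumerate}[(i)]
\item vector bundles $C_2,\dots,C_k$ and a weighted $L_\infty$-structure on $V=\bigoplus_{j=2}^kV_j$, where $V_j$ is $A$ in degree $-1$ and $C_j$ in degree $0$;
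\item a morphism $\Phi:V\to\ad\otimes\m$ such that $\Phi^*$ is the identity on each of the $k-1$ copies of $\Gamma(A^*)$.
\end{enumerate}
A morphism $(V',\Phi')\to(V,\Phi)$ is a morphism $\Psi:V'\to V$ with $\Phi\Psi=\Phi'$.
\end{df}

For degree reasons, $\Phi^*$ sends each copy of $\Gamma(\T^*M)$ into $\Gamma\Sym(\bigoplus C_j^*)$. So (ii) says that all components of $\Phi$ are $0$-forms, that the linear component is $\bigoplus_j(\id_A\oplus\sharp_j)$ with $\sharp_j:C_j\to\T M$, and that the others are bundle maps $\Sym^n(\bigoplus C_j)\to\T M\otimes\m$.

\begin{thm}\label{t:main}
For every Lie algebroid $A$ and every $k\geq2$, the category $\HA_k(A)$ is equivalent to the category of special pairs of order $k$. If $E$ corresponds to $(V,\Phi)$, then $C_j$ is the core of $E^j$, and $(V_j,\id_A\oplus\sharp_j)$ is the elementary pair $\varphi_j$ of $E$.
\end{thm}

\begin{proof}
Identify $\bar J$ with $\CE(\ad\otimes\m)$ by Proposition~\ref{p:kap}. A special pair is then a reduced HA $\Phi^*:\bar J\to\CE(V)$, and morphisms of special pairs are exactly the morphisms of reduced HAs over $\id_A$. By Theorem~\ref{t:red}, it remains to show that every reduced HA $\bar\rho:\bar J\to R$ is isomorphic to one of this form.

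Choose a splitting $R^0\simeq\Gamma\Sym(\bigoplus C_j^*)$, and map $\Gamma(A^*)\subset\cL_{[j]}$ to $R_j$ by $\bar\rho$. Since $\varphi_j$ is special, the images of $\Gamma(C_j^*)$ and $\Gamma(A^*)$ freely generate $P_j(R)$. By (W1) we obtain an isomorphism of bigraded algebras $\CE(V)\to R$. Transport the differential and $\bar\rho$ along it. Condition (ii) of Definition~\ref{d:pair} then holds by construction.
\end{proof}

\begin{cor}\label{c:three}
The functor $E\mapsto(\varphi_2,\dots,\varphi_k)$, from $\HA_k(A)$ to sequences of $k-1$ elementary pairs, is an equivalence for $k=2$ and $k=3$. In particular,
\[
\HA_3(A)\simeq\HA_2(A)\times\HA_2(A).
\]
For $k\geq4$ it is never an equivalence.
\end{cor}

\begin{proof}
A product of two generators of $\CE(V)$ has weight at least $4$. So for $k\le3$ the differential, the map $\Phi^*$ and all morphisms are linear on generators and do not mix the weights.

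For $k\geq4$, take $E=A^{[k]}\times\R^2$, with extra coordinates $z_2,z_4$ of weights $2$ and $4$ on which the lifts act trivially. The substitution $z_4\mapsto z_4+z_2^2$ is a nontrivial automorphism which induces the identity on every $\varphi_j$.
\end{proof}

The case $k=2$ is \cite[Theorem~3.26]{Rot24}. In the notation used there, $\pa_2=2\pa$ and $\sharp_2=\frac12\sharp^C$.

\subsubsection{From order \texorpdfstring{$k-1$ to order $k$}{k-1 to order k}}

We now solve the equations of Theorem~\ref{t:main} one weight at a time. Fix $E'\in\HA_{k-1}(A)$ and a special map $\varphi:\cL\to P$. An \emph{extension of $E'$ by $\varphi$} is a Lie HA $E\in\HA_k(A)$ together with isomorphisms $E^{k-1}\simeq E'$ and $\varphi_k\simeq\varphi$. Isomorphisms of extensions must respect both identifications.

Let $\bar\rho':\bar J\ang{k-1}\to R'$ be the reduced HA of $E'$, and consider the $A$-module $S=R'_k$. It is spanned by products of elements of weights $2,\dots,k-2$, so it depends only on the reduction of $E'$ to order $k-2$. Filtered by the number of factors, it has the associated graded module
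\[
\bigoplus_{2n_2+\dots+(k-2)n_{k-2}=k}\Sym^{n_2}_\Omega P_2\otimes_\Omega\dots\otimes_\Omega\Sym^{n_{k-2}}_\Omega P_{k-2}.
\]
Thus $S=0$ for $k\le3$, $S=\Sym^2_\Omega P_2$ for $k=4$, and $S=P_2\otimes_\Omega P_3$ for $k=5$. Define a complex $K$ by
\[
K^n=\Hom^n(P,S)\oplus\Hom^{n-1}(\cL,S),\qquad d_K(b,c)=\big([d,b],\ b\varphi-[d,c]\big).
\]
If $(V_k,\Phi)$ is the elementary pair given by $\varphi$, then $K$ is the shifted cone of $\id\otimes\Phi:S\otimes V_k\to S\otimes\ad$. In particular, it is the complex of a representation u.t.h.\ of $A$.

Choose an $\Omega$-linear section $\sigma:\cL\to\bar J_k$ of the projection onto $P_k(\bar J)=\cL$. The map $[d,\sigma]$ takes values in $\bar J\ang{k-1}$, so we can put
\[
\alpha=\bar\rho'\circ[d,\sigma]\in\Hom^1(\cL,S),\qquad o(E',\varphi)=[(0,\alpha)]\in H^2(K).
\]
The map $\alpha$ is closed, and a change of $\sigma$ changes it by an exact term. So the class $o(E',\varphi)$ is well defined. For $k=4$, the section given by Proposition~\ref{p:kap} yields
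\begin{equation}\label{e:a4}
\alpha=\Sym^2(\varphi_2)\circ D_2 .
\end{equation}

\begin{thm}\label{t:ext}
An extension of $E'$ by $\varphi$ exists if and only if $o(E',\varphi)=0$. In that case the isomorphism classes of extensions form an affine space over $H^1(K)$, and the automorphism group of every extension is $H^0(K)$.
\end{thm}

\begin{proof}
By Theorem~\ref{t:red} we may work with reduced HAs. By (W3), the algebra of an extension is $R=R'\otimes_\Omega\Sym_\Omega P$, with the differential given by a closed $b\in\Hom^1(P,S)$. By (W2), the morphism $\bar\rho$ is determined by $\bar\rho\sigma:\cL\to R_k=P\oplus S$. This map has the form $\varphi-c$ with $c\in\Hom^0(\cL,S)$. We have
\[
d\bar\rho\sigma=\varphi d+b\varphi-dc,\qquad \bar\rho d\sigma=\varphi d-cd+\alpha .
\]
So $\bar\rho$ commutes with $d$ if and only if $b\varphi-[d,c]=\alpha$. Extensions are therefore given by the solutions $(b,c)\in K^1$ of
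\begin{equation}\label{e:MC}
d_K(b,c)=(0,\alpha).
\end{equation}
This proves the first assertion.

An isomorphism from the algebra of $(b,c)$ to that of $(\tilde b,\tilde c)$ is the identity on $R'$ and equals $\id+g$ on $P$, for some $g\in\Hom^0(P,S)$. It commutes with the differentials if and only if $b-\tilde b=[d,g]$. It commutes with the maps from $\bar J$ if and only if $c-\tilde c=g\varphi$. Together these conditions say
\[
(b,c)-(\tilde b,\tilde c)=d_K(g,0).
\]
Composition of isomorphisms corresponds to addition of the maps $g$.

By Lemma~\ref{l:special}(a), $K^{-1}=\Hom^{-1}(P,S)$, and the second component of $d_K$ maps it bijectively onto $\Hom^{-1}(\cL,S)$. Hence
\[
K^0=\Hom^0(P,S)\oplus d_KK^{-1}.
\]
It follows that the elements $d_K(g,0)$ exhaust $d_KK^0$, and that $\{g: d_K(g,0)=0\}\simeq H^0(K)$. This gives the other two assertions.
\end{proof}

\begin{ex}
Let $M$ be a point, let $A=\g$ be a semisimple Lie algebra, and let $k=4$. Elementary pairs are morphisms of $\g$-modules $\pa_j:\g\to C_j$. Put $\mathfrak k=\ker\pa_2$ and $N=\coker\pa_2$.

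The map $\Hom(P,S)\to\Hom(\cL,S)$ is onto, with kernel $S\otimes C_4$, so $H(K)=H(S\otimes C_4)$. By complete reducibility, the complex $C_2^*\to\g^*$ is the sum of its cohomology and a contractible complex of $\g$-modules. Whitehead's lemmas now give
\[
H^0(K)=\Hom_\g(\Sym^2N,C_4),\quad H^1(K)=\Hom_\g(\mathfrak k\otimes N,C_4),\quad H^2(K)=\Hom_\g(\textstyle\bigwedge^2\mathfrak k,C_4).
\]
Here $D_2$ is a nonzero multiple of the transpose of the Lie bracket. By \eqref{e:a4}, the obstruction is therefore a nonzero multiple of $\pa_4\circ[\cdot,\cdot]$ restricted to $\bigwedge^2\mathfrak k$. Since $[\mathfrak k,\mathfrak k]=\mathfrak k$, a Lie HA with the data $\pa_2,\pa_3,\pa_4$ exists if and only if $\ker\pa_2\subset\ker\pa_4$.
\end{ex}

\subsubsection{The role of the Atiyah class}

\begin{thm}\label{t:atiyah}
Let $A$ be a Lie algebroid and let $k\geq4$. Every sequence $(\varphi_2,\dots,\varphi_k)$ of elementary pairs comes from a Lie HA of order $k$ if and only if $\At(A)=0$.
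\end{thm}

\begin{proof}
If $\At(A)=0$, choose $\cD$ commuting with $d$. By Proposition~\ref{p:kap}, $\ad\otimes\m$ has no brackets of arity $n\geq2$. The direct sum of any $k-1$ elementary pairs, with zero brackets and linear $\Phi$, is then a special pair. Theorem~\ref{t:main} provides the required HA.

Conversely, take a sequence in which $\varphi_2=\id_\cL$ and $\varphi_4$ is that of $A^{[4]}$, so that $P_4$ is contractible. Suppose that it comes from a Lie HA, and reduce this HA to order four. By \eqref{e:a4} and \eqref{e:MC}, we have $D_2=b\varphi_4-[d,c]$ for some closed $b\in\Hom^1(P_4,\Sym^2_\Omega\cL)$. Since $P_4$ is contractible, $b$ is exact. Hence $D_2$ is exact, and $\At(A)=0$.
\end{proof}

\subsection{Integration}

Let $\G\rightrightarrows M$ be a Lie groupoid with Lie algebroid $A$, defined by right-invariant vector fields. Then $\T^k\G\rightrightarrows\T^kM$ is a Lie groupoid with Lie algebroid $\T^kA$, and the maps $h_t$ are endomorphisms of it \cite{BGG15}. Let $\cA^k(\G)\subset\T^k\G$ consist of the velocities $[c]_k$ of curves which start at a unit and stay in its source fibre. The right logarithmic derivative $a=\dot c\,c^{-1}$ identifies $\cA^k(\G)$ with $A^{[k]}$ \cite{JR15}.

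\begin{df}
A \emph{higher groupoid of order $k$} over $\G$ is a graded bundle $E\to M$ of order $k$ with a smooth left action of $\T^k\G$ along a morphism of graded bundles $\sharp^k:E\to\T^kM$ over $\id_M$, such that
\begin{enumerate}[(i)]
\item $h_t(g\cdot y)=h_t(g)\cdot h_t(y)$ for all $t\in\R$;
\item the orbit map $\cA^k(\G)\to E$, $g\mapsto g\cdot0$, reduces in order one to an isomorphism $A\to E^1$.
\end{enumerate}
Morphisms are the equivariant morphisms of graded bundles over $\T^kM$.
\end{df}

We use the following theorem, announced by Dazord and proved in \cite{CDW13} in the language of comorphisms. Suppose that the Lie algebroid of a Lie groupoid $\mathcal H$ with $1$-connected source fibres acts along a smooth map, and that every section with complete anchor acts by a complete vector field. Then the action integrates to a unique action of $\mathcal H$.

\begin{thm}\label{t:int}
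The infinitesimal action of a higher groupoid over $\G$ is a Lie HA, and the orbit map is its morphism $\Theta^k$. If $\G$ has $1$-connected source fibres, then differentiation is an equivalence from higher groupoids of order $k$ over $\G$ to $\HA_k(A)$. In particular, a Lie HA $E$ is integrable if and only if the Lie algebroid $E^1$ is integrable.
\end{thm}

\begin{proof}
An action satisfying (i) differentiates to a weighted action $\kappa$. Let $y=[c]_k\cdot0$ and $a=\dot c\,c^{-1}$. Differentiating $h_\varepsilon(y)=[c(\varepsilon t)]_k\cdot0$ at $\varepsilon=1$ gives
\[
\Delta(y)=\kappa_y([t\,a(t)]_k).
\]
In weight one this says that the reduction of the orbit map is $\pa_1$. So (ii) holds exactly when $\kappa$ is a Lie HA, and then the orbit map is $\Theta^k$ by \eqref{e:theta}.

Now let $\G$ have $1$-connected source fibres. The source fibres of $\T^k\G$ are iterated affine bundles over those of $\G$, so they are $1$-connected too. Let $E\in\HA_k(A)$, and let $X$ be a section of $\T^kA$ with complete anchor. An integral curve of $\kappa(X)$ projects to a curve in $\T^kM$ which extends to all times. The algebroid lifts have non-positive weights. So along that curve, in a chart of $M$, the coordinates of weight $w$ on $E$ satisfy a linear system whose inhomogeneous term is polynomial in the coordinates of lower weight. By induction on $w$, none of them escapes in finite time. Thus $\kappa(X)$ is complete, and $\kappa$ integrates to an action of $\T^k\G$.

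This action is computed as follows. Join a unit to $g$ by a path in a source fibre, with right logarithmic derivative $X(\tau)$. Then $g\cdot y$ is the endpoint of the solution of $\dot y=\kappa_y(X(\tau))$ which starts at $y$. The maps $h_t$ preserve $\kappa$, so they send solutions to solutions, and (i) follows. For the same reason, morphisms in $\HA_k(A)$ are equivariant. Conversely, equivariant maps differentiate to morphisms of HAs.

The last assertion follows because an integrable Lie algebroid has an integration with $1$-connected source fibres.
\end{proof}

\subsection{Final remarks and questions}

Theorem~\ref{t:theta} says that prolongation is left adjoint to the functor $E\mapsto E^1$. By Theorem~\ref{t:red}, this functor also has a right adjoint, given by the reduced HA $\id:\bar J\to\bar J$. The corresponding Lie HA has cores $A,\T M,\dots,\T M$. For $k=2$ it is the one in \cite[Example~3.30]{Rot24}.

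Our arguments use $d^2=0$ throughout, so they do not apply to skew or almost Lie HAs. For these classes the structure theory of \cite{Rot24} remains limited to order two. It would also be interesting to know what Theorem~\ref{t:red} means for the Euler--Lagrange equations on a Lie HA.

\section{Appendix}

\subsection{Brackets on the adjoint representation}

\paragraph{Proof of Proposition~\ref{p:kap}.}
Let $\widehat{\Sym}\,\cL=\prod_n\Sym^n_\Omega\cL$. The derivation $\cD$ raises $n$ by one, so it defines an algebra homomorphism
\[
e^{\cD}:\Omega\to\widehat{\Sym}\,\cL,\qquad \omega\mapsto\omega+\delta\omega+\tfrac12\cD\delta\omega+\cdots .
\]

\emph{Step A.} We claim that there is a unique derivation $D=d+D_2+D_3+\cdots$ of degree one, with $D_n$ being $\Omega$-linear and $D_n(\cL)\subset\Sym^n_\Omega\cL$, such that
\begin{equation}\label{e:D}
De^{\cD}\omega=e^{\cD}d\omega\qquad\text{for all }\omega\in\Omega .
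\end{equation}
For $D=d$, equation \eqref{e:D} holds in polynomial degrees $0$ and $1$. Suppose that $D_2,\dots,D_{n-1}$ have been chosen so that it holds in degrees below $n$. The right side minus the left side is a derivation along $e^{\cD}$, so its lowest component is a derivation $\Omega\to\Sym^n_\Omega\cL$. This component equals $D_n\delta$ for a unique $\Omega$-linear map $D_n$, and adding $D_n$ makes \eqref{e:D} hold in degree $n$. This proves the claim.

In degree two, \eqref{e:D} reads $\frac12d\cD\delta\omega+D_2\delta\omega=\frac12\cD d\delta\omega$. So $D_2=-\frac12[d,\cD]$. If $[d,\cD]=0$, then $D=d$ by uniqueness.

The derivation $D^2$ is $\Omega$-linear and kills every $e^{\cD}\omega$. If it were nonzero, its lowest nonzero component would kill every $\delta\omega$, which is impossible since these generate $\cL$. Hence $D^2=0$.

\emph{Step B.} Put $R=\Sym_\Omega(\cL_{[2]}\oplus\dots\oplus\cL_{[k]})$, and define a homomorphism of $\Omega$-algebras by
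\[
\ev:\widehat{\Sym}\,\cL\to R[t]/(t^{k+1}),\qquad \ell\mapsto\sum_{j=2}^k\ell_{[j]}t^j\quad(\ell\in\cL).
\]
Let $d_R$ be the derivation of $R$ which extends $d|_\Omega$ and sends $\ell_{[j]}$ to the coefficient of $t^j$ in $\ev(D\ell)$. Then $d_R\circ\ev=\ev\circ D$, so $d_R^2=0$. This is the weighted $L_\infty$-structure on $\ad\otimes\m$. Its brackets are the $\m$-multilinear extensions of the transposes of $d,D_2,D_3,\dots$.

\emph{Step C.} We show that there is a homomorphism of bigraded $\Omega$-algebras $\chi:J\to R$ with
\begin{equation}\label{e:chi}
\sum_j\chi(\omega_j)t^j=\ev(e^{\cD}\omega)\qquad\text{for all }\omega\in\Omega .
\end{equation}
In a chart, define $\chi$ on the free generators by imposing \eqref{e:chi} for $\omega=x^a$ and $\omega=\xi^i$. Both sides of \eqref{e:chi} are homomorphisms in $\omega$, and they agree modulo $t$. If they agree modulo $t^j$, then the coefficient of $t^j$ in their difference is a derivation $\Omega\to R_j$ which kills all $x^a$ and $\xi^i$, so it is zero. Hence \eqref{e:chi} holds for all $\omega$, and the local definitions agree on overlaps.

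By \eqref{e:D}, we have $\chi d=d_R\chi$. The right side of \eqref{e:chi} has no term linear in $t$, so $\chi$ descends to $\bar J$. For $j\geq2$, the element $\chi(\omega_j)$ equals $(\delta\omega)_{[j]}$ modulo $R\ang{j-1}$. Thus $\chi:\bar J\to R$ is the identity on each $P_j=\cL$, and it is an isomorphism by (W1). \qed

\small
\begin{thebibliography}{CDW13}

\bibitem[AC12]{AC12} C.~Arias Abad, M.~Crainic, Representations up to homotopy of Lie algebroids, \emph{J. Reine Angew. Math.} 663 (2012), 91--126.

\bibitem[BGG15]{BGG15} A.~J. Bruce, K.~Grabowska, J.~Grabowski, Graded bundles in the category of Lie groupoids, \emph{SIGMA} 11 (2015), 090; arXiv:1502.06092.

\bibitem[BGG16]{BGG16} A.~J. Bruce, K.~Grabowska, J.~Grabowski, Linear duals of graded bundles and higher analogues of (Lie) algebroids, \emph{J. Geom. Phys.} 101 (2016); arXiv:1409.0439.

\bibitem[BGV18]{BGV18} A.~J. Bruce, J.~Grabowski, L.~Vitagliano, Representations up to homotopy from weighted Lie algebroids, \emph{J. Lie Theory} 28 (2018); arXiv:1705.02114.

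\bibitem[CDW13]{CDW13} A.~S. Cattaneo, B.~Dherin, A.~Weinstein, Integration of Lie algebroid comorphisms, \emph{Port. Math.} 70 (2013); arXiv:1210.4443.

\bibitem[GM10]{GM10} A.~Gracia-Saz, R.~A. Mehta, Lie algebroid structures on double vector bundles and representation theory of Lie algebroids, \emph{Adv. Math.} 223 (2010), 1236--1275.

\bibitem[GR12]{GR12} J.~Grabowski, M.~Rotkiewicz, Graded bundles and homogeneity structures, \emph{J. Geom. Phys.} 62 (2012), 21--36.

\bibitem[JR15]{JR15} M.~J\'o\'zwikowski, M.~Rotkiewicz, Models for higher algebroids, \emph{J. Geom. Mech.} 7 (2015), 317--359.

\bibitem[JR18]{JR18} M.~J\'o\'zwikowski, M.~Rotkiewicz, Higher-order analogs of Lie algebroids via vector bundle comorphisms, \emph{SIGMA} 14 (2018), 135; arXiv:1708.03174.

\bibitem[Kap99]{Kap99} M.~Kapranov, Rozansky--Witten invariants via Atiyah classes, \emph{Compositio Math.} 115 (1999), 71--113.

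\bibitem[Meh14]{Meh14} R.~A. Mehta, Lie algebroid modules and representations up to homotopy, \emph{Indag. Math.} 25 (2014); arXiv:1107.1539.

\bibitem[MSX15]{MSX15} R.~A. Mehta, M.~Sti\'enon, P.~Xu, The Atiyah class of a dg-vector bundle, \emph{C. R. Math. Acad. Sci. Paris} 353 (2015); arXiv:1502.03119.

\bibitem[Rot24]{Rot24} M.~Rotkiewicz, Exploring the structure of higher algebroids, arXiv:2408.02194 (2024).

\bibitem[SSX22]{SSX22} S.~Seol, M.~Sti\'enon, P.~Xu, Dg manifolds, formal exponential maps and homotopy Lie algebras, \emph{Comm. Math. Phys.} 391 (2022); arXiv:2106.00812.

\bibitem[Sul77]{Sul77} D.~Sullivan, Infinitesimal computations in topology, \emph{Publ. Math. IH\'ES} 47 (1977), 269--331.

\bibitem[Vai97]{Vai97} A.~Yu. Va\u{\i}ntrob, Lie algebroids and homological vector fields, \emph{Russian Math. Surveys} 52 (1997), 428--429.

\end{thebibliography}
\end{document}
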